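\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,hyperref,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\newcommand{\ground}{\mathbf{k}}
\newcommand{\g}{\mathfrak g}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\Sym}{\mathbb S}
\newcommand{\Lie}{\mathsf{Lie}}
\newcommand{\T}{\mathsf T}
\newcommand{\W}{\mathsf W}
\newcommand{\Q}{\mathsf Q}
\newcommand{\E}{\mathsf E}
\newcommand{\cL}{\mathcal L}
\newcommand{\LT}{\mathcal L_{\mathrm T}}
\newcommand{\LRB}{\mathcal L_{\mathrm{HRB}}}
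\newcommand{\lO}{\mathtt O}
\newcommand{\lC}{\mathtt C}

\begin{document}

\title{Triangular $L_\infty$-bialgebras, minimal models in all genera and universal $L_\infty$-maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that triangular $L_\infty$-bialgebras, with any shift, give the minimal model of the prop of triangular Lie bialgebras. The resolution stays exact when traces are allowed, except on graphs with a closed component, where exactness fails. We deduce that every universal construction on triangular Lie bialgebras whose formulas satisfy a connectivity condition extends to an $L_\infty$-map, uniquely up to homotopy. The map of Lazarev, Sheng and Tang to homotopy relative Rota-Baxter Lie algebras is one case, and a quantization of triangular $L_\infty$-bialgebras is another.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

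This paper compares triangular $L_\infty$-bialgebras with ordinary triangular Lie bialgebras, and uses the comparison to construct $L_\infty$-maps.

\subsection{Triangular $L_\infty$-bialgebras and Rota-Baxter operators}
A skew-symmetric solution $r$ of the classical Yang-Baxter equation in a Lie algebra $\g$ makes $\g$ a triangular Lie bialgebra. Read as a map $\g^*\to\g$, it is a relative Rota-Baxter (RB) operator for the coadjoint representation \cite{Kuper}. Homotopy $r$-matrices were introduced by Bashkirov and Voronov \cite{BV}. Lazarev, Sheng and Tang \cite{LST} constructed, for every integer $n$, an $L_\infty$-algebra $\LT(\g)$ whose Maurer-Cartan (MC) elements are the $n$-shifted triangular $L_\infty$-bialgebra structures on a finite-dimensional graded space $\g$. Their main theorem \cite[Theorem 6.1]{LST} extends the passage from $r$-matrices to RB operators to a strict $L_\infty$-map
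\begin{equation}\label{eq:LST}
\LT(\g)\to\LRB(\g,\g^*[n-2]),
\end{equation}
where the target governs homotopy relative RB Lie algebras.

Both $\LT(\g)$ and the map \eqref{eq:LST} come from explicit derived brackets. One may therefore ask whether $\LT(\g)$ contains \emph{all} the higher homotopies required by the Jacobi and Yang-Baxter identities, and which constructions other than the RB operator extend to $L_\infty$-maps. The case of quantization is raised in the introduction of \cite{LST}.

\subsection{Minimal models}
The first question asks whether a certain free dg prop, spanned by directed graphs, is a resolution. RB algebras are described by operads, so only trees occur; their minimal models were found by Wang and Zhou \cite{WZ} in the associative case and by Chen, Wang and Zhou \cite{CWZ} in the Lie case. For triangular Lie bialgebras a resolution was proposed by Merkulov \cite{MerTw}. Khoroshkin \cite[Theorem 4.4.10]{Kh} recently proved, by means of Gr\"obner bases, that it is the minimal model of the corresponding \emph{dioperad}. This is the statement for graphs of genus zero, and it is the closest earlier result known to us.

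We prove the statement for graphs of every genus and for every shift $n$, so that it holds for the properad and for the prop. Since $\g$ is finite-dimensional in \cite{LST}, it is natural to allow traces as well, that is, graphs with oriented cycles. In general this destroys resolutions \cite{MMS}. Here we show that no higher cohomology appears as long as every connected component of the graph has a leg (Theorem \ref{thm:model}). For connected graphs without legs the statement is false, for every $n$ (Proposition \ref{prop:closed}).

The proof reduces the problem to complexes of generalized chord diagrams on lines and circles. For ordinary chord diagrams on lines, the normal form that we obtain goes back to Chu's work on flat virtual tangles \cite{Chu}. The description of universal formulas by Lie and associative words is standard in quantization theory, cf.\ \cite{Enr}. Our contribution is the vanishing of all higher cohomology, in a form strong enough to permit an induction on the number of circles.

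\subsection{Universal $L_\infty$-maps and quantization}
Our answer to the second question is Theorem \ref{thm:main}. Consider a construction which builds an algebraic structure of any kind on tensor spaces of $\g$ and $\g^*$ from the bracket and $r$. Its formulas may have any genus and may contain traces. We require only that each connected component of a formula reach the target of the operation. Then the construction extends to triangular $L_\infty$-bialgebras, the extension is realized by an $L_\infty$-map out of $\LT(\g)$, and it is unique up to homotopy. Without the connectivity requirement both existence and uniqueness fail (Proposition \ref{prop:sharp}).

For RB operators the theorem gives the map \eqref{eq:LST} up to homotopy and shows that it is canonical. Applied to the Etingof-Kazhdan functor \cite{EK}, it quantizes triangular $L_\infty$-bialgebras of arbitrary dimension (Corollary \ref{cor:quant}). The idea of lifting a quantization functor through a resolution is due to Merkulov \cite{MerF}, who used it for Lie bialgebras. Quantization formulas involve graphs of positive genus, so the dioperadic resolution does not suffice for this purpose.

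\subsection{Notation and conventions}
The ground field $\ground$ has characteristic zero, gradings are cohomological, and the integer $n$ is fixed; the unshifted case is $n=2$. The symmetric group is denoted by $\Sym_k$. For a prop $\mathsf P$, the component $\mathsf P(p,q)$ of \emph{biarity} $(p,q)$ consists of the operations with $p$ inputs and $q$ outputs. We refer to \cite{MMS} for wheeled props. The inputs and outputs of a graph are its \emph{legs}, and an oriented cycle is a \emph{wheel}. Edges and loops without vertices are allowed as connected components. A component without legs is called \emph{closed}.

We describe $L_\infty$-algebras by their MC functors, as in \cite[Section 2]{LST}. Let $A$ run over the finite-dimensional local commutative dg algebras, $A=\ground\oplus A_{\geq1}$. By Yoneda's lemma, an $L_\infty$-map $L\to L'$ is the same as a map from the MC elements of $A_{\geq1}\otimes L$ to those of $A_{\geq1}\otimes L'$ which is natural in $A$.

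\section{The wheeled prop of triangular $L_\infty$-bialgebras}

Let $\g$ be a finite-dimensional graded vector space. The $L_\infty$-algebra of \cite[Section 5]{LST} is
\[
\LT(\g)=\overline{\mathrm{Der}}\,\hat S\g^*[-1]\oplus(\hat S_{\geq2}\g[1-n])[n-1].
\]
An MC element consists of an $L_\infty$-structure $m=(m_1,m_2,\ldots)$ on $\g$ and a series $r=\sum_{k\geq2}r_k/k!$ such that $P(e^{\ad_r}D_n(m))=0$. Here $D_n(m)$ is the function $\langle\xi,m(x)\rangle$ of $x\in\g[1]$ and $\xi\in\g^*[n-1]$, and $r$ is a function of $\xi$. The operator $e^{\ad_r}$ translates $x$ by $\pm\partial r/\partial\xi$, and $P$ sets $x=0$. The equation thus reads
\[
\sum_{j\geq1}\pm\frac1{j!}\Big\langle\xi,m_j\Big(\frac{\partial r}{\partial\xi},\ldots,\frac{\partial r}{\partial\xi}\Big)\Big\rangle=0.
\]
The operation $m_k:\g^{\otimes k}\to\g$ is skew-symmetric of degree $2-k$. The tensor $r_k\in\g^{\otimes k}$ has degree $n-k(n-1)$; it is skew-symmetric for even $n$ and symmetric for odd $n$. Writing $\partial$ for the differential induced by $m_1$ and taking Taylor coefficients, we get, for $k\geq2$,
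\begin{align}
\partial m_k&=\sum_{I\subset\{1,\ldots,k\},\ 2\leq|I|<k}\pm\, m_{k-|I|+1}\circ m_I,\label{eq:dm}\\
\partial r_k&=\sum_{i=1}^k\ \sum_{j\geq2}\ \sum_{\{I_1,\ldots,I_j\}}\pm\, m_j^{(i)}(r_{I_1},\ldots,r_{I_j}).\label{eq:dr}
\end{align}
In \eqref{eq:dm}, $m_I$ is $m_{|I|}$ applied to the inputs in $I$. In \eqref{eq:dr}, the last sum is over the unordered partitions of $\{1,\ldots,k\}\setminus\{i\}$ into $j$ nonempty sets. The symbol $r_I$ stands for $r_{|I|+1}$ with outputs $I$ and one further output, which enters $m_j$. The output of $m_j$ has number $i$. The individual signs will play no role.

\begin{defi}
Let $\W_\infty$ be the free wheeled prop on generators $m_k$, $r_k$, $k\geq2$, with the above degrees and symmetries and with the differential \eqref{eq:dm}, \eqref{eq:dr}. Let $\W$ be the wheeled prop generated by $m_2,r_2$ subject to the Jacobi identity $\partial m_3=0$ and the classical Yang-Baxter equation $\partial r_3=0$. We denote by
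\[
\pi:\W_\infty\to\W
\]
the projection which kills $m_k$ and $r_k$ for $k\geq3$. The same definitions with graphs without wheels give a morphism of dg props $\pi:\T_\infty\to\T$.
\end{defi}

\begin{rem}\label{rem:inv}
By classical invariant theory, a nonzero linear combination of graphs defines a nonzero graded polynomial in the tensors $m_k,r_k$ once $\dim\g$ is large. Hence the $L_\infty$-relations of $\LT(\g)$, which hold for all $\g$, imply $\partial^2=0$. By construction, representations of $\W_\infty$ in a finite-dimensional complex $(\g,m_1)$ are $n$-shifted triangular $L_\infty$-bialgebras. In arbitrary dimension we define the latter as representations of $\T_\infty$.
\end{rem}

We use two additive gradings. The \emph{weight} of $m_k$ is $0$ and that of $r_k$ is $k-1$. The \emph{defect} of both $m_k$ and $r_k$ is $k-2$. Thus
\[
\text{degree}=(2-n)\cdot\text{weight}-\text{defect}.
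\]
The differential preserves the weight and lowers the defect by one, and $\W$ is the cohomology of $\W_\infty$ in defect zero.

The \emph{type} of a graph consists of its biarity, its weight, its numbers of wheels and of closed components, and the partition of its legs given by the connected components. The differential preserves the type. Therefore $\W_\infty$, $\W$ and $\pi$ split into direct sums over types.

\section{Complexes of diagrams on lines and circles}

\begin{defi}
Take $l$ lines and $c$ circles, all oriented and numbered. A \emph{diagram} is a finite set of points on them, with at least one point on each circle, together with a partition of this set into \emph{blocks} of size at least two. Only the linear or cyclic order of the points on each line or circle matters. A block of size $k$ has weight $k-1$ and defect $k-2$.
\end{defi}

We read a line as an associative word, a circle as a cyclic word, and a block of size $k$ as a copy of $r_k$ whose outputs are the corresponding letters. More precisely, let $R(N)\subset\T_\infty(0,N)$ be the span of the graphs having only $r$-vertices. Let $M_{l,c}(N)$ have as its basis the arrangements of $1,\ldots,N$ into $l$ words and $c$ nonempty cyclic words. The space spanned by diagrams is
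\[
\bigoplus_N M_{l,c}(N)\otimes_{\Sym_N}R(N).
\]
A diagram determines a vector in it up to sign. This vector is zero exactly when the diagram has an automorphism acting by $-1$.

The terms with $j=2$ in \eqref{eq:dr}, with $m_2(x,y)$ read as $xy-yx$, define an operator $\delta$ on this space. Since commutators satisfy the Jacobi identity, $\delta^2=0$. The operator $\delta$ splits a point into two adjacent points and divides its block into two blocks, one through each of the new points. Blocks of size two cannot be divided.

\begin{defi}
The complex $K(l,c)$ is spanned by the diagrams in which every circle is joined to some line by a chain of blocks and circles.
\end{defi}

All complexes in this section are finite-dimensional in each weight, so their spectral sequences converge.

\subsection{Diagrams on lines}
For the induction on $c$ we need a more general statement about lines. Let $S$ be a finite set, whose elements are called \emph{labels}. Let $K_l(S)$ be spanned by the diagrams on $l$ lines whose blocks partition the union of $S$ and the set of points. Every block is required to have at least two elements, at least one of which is a point. The differential splits points and does not split labels. Equivalently, $K_l(S)$ is the subcomplex of $K(l,|S|)$ in which every circle carries exactly one point: splitting such a point gives zero, because $xy$ and $yx$ are the same cyclic word. These diagrams have no automorphisms, so they form a basis of $K_l(S)$.

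A \emph{gap} is a pair of consecutive points on the same line. If its points lie in different blocks, we may \emph{contract} it by identifying the two points and uniting the two blocks. In these terms
\begin{equation}\label{eq:delta}
\delta D=\sum\pm D',
\end{equation}
where the sum is over the pairs consisting of a diagram $D'$ and a gap of $D'$ whose contraction is $D$.

Fix a total order on $S$. Order the points first by the number of their line and then along the line. A diagram of defect zero is a \emph{chord diagram}. We mark each of its points by a letter: $\lO$ if it is joined to a later point, $\lC$ if it is joined to an earlier point, and $s$ if it is joined to the label $s$.

\begin{defi}
A gap of a chord diagram is \emph{admissible} if its letters are
\[
\lC\lO,\qquad \lC s,\qquad\text{or}\qquad ss'\ \text{ with }s<s'.
\]
A chord diagram without admissible gaps is \emph{reduced}.
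\end{defi}

To any diagram $D$ we attach a chord diagram $\overline D$. Consider a block with points $x_1<\cdots<x_p$ and labels $s_1<\cdots<s_j$. Replace $x_i$ by consecutive points spelling the word $w(x_i)$ which consists of
\[
\lC\ \text{ if }i>1,\qquad\text{followed by }\ \lO\ \text{ if }i<p,\qquad\text{followed by }\ s_1\cdots s_j\ \text{ if }i=p.
\]
This word is nonempty since $p+j\geq2$. Join the $\lO$ of $w(x_i)$ to the $\lC$ of $w(x_{i+1})$, and each letter $s$ to the label $s$. Doing this for all blocks gives $\overline D$.

The gaps inside the words $w(x_i)$ are admissible, and contracting them recovers $D$. Conversely, choose any set of admissible gaps in a chord diagram. The maximal runs of points linked by these gaps spell $\lO$, $\lC$, $\lC\lO$, or an increasing word of labels, possibly preceded by $\lC$. The chords linked by runs $\lC\lO$ form chains going from left to right, so they do not close up. Thus the chosen gaps can be contracted, and the runs are the words $w(x)$ of the resulting diagram. We obtain a bijection
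\begin{equation}\label{eq:bij}
\{\text{diagrams}\}\ \longleftrightarrow\ \{\text{chord diagrams with a chosen set of admissible gaps}\}.
\end{equation}

Read all the letters of $\overline D$ as one word, and count pairs of letters in it, not necessarily adjacent, as follows:
\begin{itemize}
\item $\Phi_1(D)$ is the number of pairs in which an $\lO$ precedes a $\lC$;
\item $\Phi_2(D)$ is the number of pairs in which a label precedes an $\lO$ or a $\lC$;
\item $\Phi_3(D)$ is the number of pairs in which a label precedes a smaller label.
\end{itemize}
The triples $\Phi=(\Phi_1,\Phi_2,\Phi_3)$ are ordered lexicographically.

\begin{lem}\label{lem:phi}
Let $D$ be obtained from $D'$ by contracting a gap. If the corresponding gap of $\overline{D'}$ is admissible, then $\overline D=\overline{D'}$. Otherwise $\Phi(D)<\Phi(D')$.
\end{lem}

\begin{proof}
The first statement follows from \eqref{eq:bij}. Let the gap consist of points $x<y$, lying in blocks $B$ and $B'$. Ignoring labels for the moment, write
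\[
w(x)=\lC^a\lO^b,\qquad w(y)=\lC^{a'}\lO^{b'},\qquad a,b,a',b'\in\{0,1\}.
\]
Thus $a=1$ when $B$ has a point before the gap other than $x$, and $b=1$ when $B$ has a point after the gap; similarly for $B'$ and $y$. The contraction changes the word in $\lO$ and $\lC$ by the following three moves.
\begin{enumerate}
\item The subword $\lC^a\lO^b\lC^{a'}\lO^{b'}$ becomes $\lC^{a+a'}\lO^{b+b'}$.
\item If $a=a'=1$, the later of the first points of $B$ and $B'$ ceases to be a first point. One of the two letters $\lC$ moves left, to just before the $\lO$ of that point.
\item If $b=b'=1$, the earlier of the last points of $B$ and $B'$ ceases to be a last point. One of the two letters $\lO$ moves right, to just after the $\lC$ of that point.
\end{enumerate}
These moves strictly lower $\Phi_1$ when $ba'=1$, $aa'=1$ and $bb'=1$ respectively, and otherwise they do nothing. So we may assume that
\[
ba'=aa'=bb'=0.
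\]
The word in $\lO$ and $\lC$ is then unchanged. The only remaining change is that the labels of $B$ and $B'$ are collected, in increasing order, at the last point of the united block.

Suppose first that $a'+b'\geq1$. Then $b=0$, so $x$ is the last point of $B$. The labels of $B$ move right past at least one letter $\lO$ or $\lC$, while those of $B'$ keep their position relative to these letters. Hence $\Phi_2$ decreases unless $B$ has no labels. In that case $a=1$, so $a'=0$ and $b'=1$, and the gap is $\lC\lO$.

Suppose now that $a'=b'=0$. Then $y$ is the only point of $B'$, and $w(y)$ is a nonempty word of labels. If $b=1$, these labels move right past the last $\lC$ of $B$, and $\Phi_2$ decreases. If $b=0$, the labels of $B$ and $B'$ stand next to each other and are merely sorted. Then $\Phi_2$ is unchanged, and $\Phi_3$ decreases unless they were already in order. In that case the gap is $\lC s$, or $ss'$ with $s<s'$.
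\end{proof}

\begin{prop}\label{prop:lines}
The cohomology of $K_l(S)$ is concentrated in defect zero. The reduced chord diagrams form a basis of it.
\end{prop}

\begin{proof}
By \eqref{eq:delta} and Lemma \ref{lem:phi}, the differential does not decrease $\Phi$, so $\Phi$ defines a filtration. By the same lemma and \eqref{eq:bij}, the associated graded complex is a direct sum over chord diagrams. The summand of a chord diagram has a basis indexed by the sets of its admissible gaps, and its differential removes one gap from the set in all possible ways, with coefficients $\pm1$.

Suppose that the chord diagram has an admissible gap $\gamma$. The sets not containing $\gamma$ span a subcomplex. Removal of $\gamma$ exhibits the summand as the cone of an isomorphism onto this subcomplex, so the summand is acyclic. For a reduced chord diagram the summand is one-dimensional and has defect zero. The statement follows.
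\end{proof}

\begin{example}
Let $l=1$ and $S=\varnothing$. A reduced diagram of weight $w$ spells $\lO^w\lC^w$, so the cohomology has dimension $w!$. For even $n$, the relations in defect zero are the six-term relations of flat virtual knot theory, cf.\ \cite{Chu}.
\end{example}

\subsection{Diagrams with circles}

\begin{prop}\label{prop:circles}
For all $l,c\geq0$, the cohomology of $K(l,c)$ is concentrated in defect zero.
\end{prop}

\begin{proof}
We use induction on $c$, for all $l$ at once. The case $c=0$ is Proposition \ref{prop:lines} with $S=\varnothing$. Let $c>0$. Call a block \emph{inner} if it meets a line and \emph{outer} otherwise. Let $S$ be the set of points on the circles that belong to inner blocks, and let $k_i$ be the number of them on the $i$-th circle. The connectivity condition implies that $k=(k_1,\ldots,k_c)$ is nonzero.

The inner blocks form a diagram in $K_l(S)$. Cutting the circles at the points of $S$ produces $l_k=\sum_i k_i$ arcs and leaves $c_k<c$ circles uncut. The outer blocks form a diagram on these arcs and circles. An uncut circle meets only outer blocks. It is therefore joined to a line in the original diagram if and only if it is joined to an arc in the outer diagram.

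Choosing a first point of $S$ on each cut circle identifies $S$ with a standard set $S_k$ and numbers the arcs. The group $G_k=\prod_{k_i>0}\mathbb Z/k_i$ permutes these choices. We obtain an isomorphism of graded spaces
\[
K(l,c)\cong\bigoplus_{k\neq0}\big(K_l(S_k)\otimes K(l_k,c_k)\big)_{G_k}.
\]

Write $\delta=\delta'+\delta''$, where $\delta'$ splits points on lines and $\delta''$ splits points on circles, and filter by the number of points on circles. When a block is divided at a point of a line, both new blocks are inner. Thus $\delta'$ is the differential of the factor $K_l(S_k)$, and
\[
E_1=\bigoplus_{k\neq0}\big(H(K_l(S_k))\otimes K(l_k,c_k)\big)_{G_k}.
\]
By Proposition \ref{prop:lines}, every element of $E_1$ is represented by diagrams whose inner blocks all have size two. Such blocks cannot be divided. On these representatives $\delta''$ therefore acts only on outer blocks, as the differential of $K(l_k,c_k)$. Hence
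\[
E_2=\bigoplus_{k\neq0}\big(H(K_l(S_k))\otimes H(K(l_k,c_k))\big)_{G_k},
\]
which is concentrated in defect zero by the induction hypothesis.
\end{proof}

\section{Minimal models and closed graphs}

Let $\Lie_\infty^\circlearrowright\subset\W_\infty$ be spanned by the graphs without $r$-vertices, and let $\Lie^\circlearrowright$ be the wheeled prop generated by a Lie bracket. Since each $m_k$ has one output, a connected component of such a graph is either a rooted tree or a single wheel with trees attached. We use the following theorem of Merkulov \cite[Section 4.1]{MerW}, which extends the Koszul property of the Lie operad:
\begin{equation}\label{eq:merkulov}
\text{the projection }\Lie_\infty^\circlearrowright\to\Lie^\circlearrowright\text{ is a quasi-isomorphism.}
\end{equation}

In $\Lie^\circlearrowright$, the rooted trees span the multilinear Lie words. Lie words with a distinguished letter $y$ have the basis $[x_{\sigma(1)},[\ldots,[x_{\sigma(k)},y]\ldots]]$, $\sigma\in\Sym_k$. Closing them up, we see that the wheels have as a basis the cyclic words $\tr(\ad x_{\sigma(1)}\cdots\ad x_{\sigma(k)})$, where $\ad x=[x,-]$; cf.\ \cite{MMS}. Substituting $[x,y]$ for a letter of a cyclic word amounts to substituting $xy-yx$.

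\begin{theorem}\label{thm:model}
For every $n$, the map $\pi:\W_\infty\to\W$ is a quasi-isomorphism on each type without closed components. In particular:
\begin{enumerate}
\item $\pi:\T_\infty\to\T$ is the minimal model of the prop of $n$-shifted triangular Lie bialgebras, and its connected part is the minimal model of the corresponding properad;
\item on connected graphs with any number of wheels, $\pi$ is a quasi-isomorphism in every biarity $(p,q)\neq(0,0)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix $p,q$ and a weight $w$. Let $X\subset\W_\infty(p,q)$ be spanned by the graphs of weight $w$ without closed components. The $r$-vertices of such a graph have at most $2w$ outputs in total, so there are at most $p+2w$ other vertices, and $X$ is finite-dimensional. It suffices to show that $H(X)$ is concentrated in defect zero.

\emph{Step 1.} Let $Y$ be the image of $X$ in the quotient of $\W_\infty$ by the dg ideal generated by the $m_k$, $k\geq3$. Filter $X$ and $Y$ by the number of $r$-vertices. Every term of \eqref{eq:dr} increases this number. So the associated graded of $X\to Y$ is a direct summand of the map
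\[
\bigoplus_N\Lie_\infty^\circlearrowright(p+N,q)\otimes_{\Sym_N}R(N)\longrightarrow\bigoplus_N\Lie^\circlearrowright(p+N,q)\otimes_{\Sym_N}R(N),
\]
where $R(N)$ has zero differential. Indeed, the absence of closed components depends only on how the legs are distributed among the components of the two factors. By \eqref{eq:merkulov} and the exactness of coinvariants, $X\to Y$ is a quasi-isomorphism. It preserves the defect.

\emph{Step 2.} The complex $Y$ is spanned by products of $q$ Lie words and several cyclic words. Their letters are the $p$ inputs and the outputs of the $r$-vertices. Define $Y'\supset Y$ by allowing $q$ associative words in place of the Lie words, still excluding closed components.

For a Lie algebra $\mathfrak l$, the Poincar\'e-Birkhoff-Witt symmetrization $S(\mathfrak l)\cong U(\mathfrak l)$ gives a projection $U(\mathfrak l)\to\mathfrak l$ which is natural in $\mathfrak l$. For free Lie algebras it is a projection from associative words to Lie words. By naturality it preserves multilinearity, and it commutes with renaming letters and with substituting a commutator for a letter. Applied to each of the $q$ words, it gives a chain map $Y'\to Y$ which preserves the defect and is the identity on $Y$. Thus $Y$ is a direct summand of $Y'$.

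\emph{Step 3.} Draw an element of $Y'$ on $q$ lines and several unnumbered circles. The differential does not split the $p$ inputs, and it preserves their arrangement on lines and circles. Fix this arrangement and cut at the inputs. We get $p+q$ lines and some number $c$ of circles carrying no input. The absence of closed components says exactly that each of these circles is joined to one of the lines. Hence $Y'$ is a direct sum of weight $w$ components of complexes $K(p+q,c)_{\Sym_c}$. By Proposition \ref{prop:circles}, its cohomology is concentrated in defect zero. This proves the main statement, and (2) is a special case.

For (1), note that every generator has an output. A component without wheels therefore has an output and is not closed. Minimality holds because every term of \eqref{eq:dm} and \eqref{eq:dr} has at least two vertices.
\end{proof}

\begin{rem}
For $n=2$, the restriction of (1) to connected graphs of genus zero is Khoroshkin's theorem \cite{Kh}, which we have not used. By (1), the $L_\infty$-algebra $\LT(\g)$, twisted by an ordinary triangular structure, is the deformation complex of that structure in the sense of \cite{MV}, with the summand $\gl(\g)$ adjoined.
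\end{rem}

The exception in Theorem \ref{thm:model}(2) cannot be removed.

\begin{prop}\label{prop:closed}
For every $n$, the complex of connected closed graphs in $\W_\infty$ has a nontrivial cohomology class of defect one. It is represented by a cocycle $\tilde z$, homogeneous in weight, whose $r$-vertices are all $r_2$ or $r_3$. For odd $n$ there are nontrivial classes of every positive defect.
\end{prop}

\begin{proof}
Step 1 of the preceding proof applies to connected closed graphs, and also to the subcomplex of those having no $r_k$ with $k\geq4$. So it is enough to find the classes among diagrams on unnumbered circles. Put $\chi(x)=\tr(\ad x)$ and $\kappa(x,y)=\tr(\ad x\ad y)$.

Let $n$ be odd and $k\geq3$. The element $\chi^{\otimes k}(r_k)$ is nonzero because $r_k$ is symmetric, and it is a cocycle because $\chi$ vanishes on commutators. Its defect $k-2$ is the largest possible for a diagram of weight $k-1$, so it is not a coboundary. For $\tilde z$ we take a lift of this element with $k=3$.

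Let $n$ be even. Omitting summation signs, write $r_3=a\otimes b\otimes c$, and write $x\otimes\bar x$, $u\otimes\bar u$, $y\otimes\bar y$ for copies of the even skew-symmetric tensor $r_2$. The form $f(v_1,v_2,v_3)=\kappa([v_1,v_2],v_3)$ is totally skew-symmetric. Put
\[
z=f(a,b,y)\,\kappa(c,\bar y).
\]
This is twice a diagram on two circles with three and two points. The diagram has no automorphisms, so $z\neq0$. Up to sign, $\partial r_3$ is the sum of the cyclic permutations of $[x,u]\otimes\bar x\otimes\bar u$. Therefore
\[
\pm\,\delta z=f(\bar x,\bar u,y)\,f(x,u,\bar y)+2\,\kappa([x,u],[\bar x,y])\,\kappa(\bar u,\bar y).
\]
Transposing the outputs of all three copies of $r_2$ shows that the first term equals its negative. Transposing $x$ with $\bar x$ and exchanging the other two copies of $r_2$ shows the same for the second term. Thus $\delta z=0$.

A diagram of weight three and defect two consists of a single block of size four. For $z$ to occur in its differential, it must lie on two circles with $(2,2)$ or $(3,1)$ points. In the first case it vanishes, since rotating one circle transposes two outputs of the skew-symmetric tensor $r_4$. In the second case one would have to split the only point of a circle, which gives zero. So $z$ is not a coboundary, and we take for $\tilde z$ a lift of $z$.
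\end{proof}

\section{From triangular $L_\infty$-bialgebras to other homotopy structures}

\subsection{Cellular props and their $L_\infty$-algebras}

\begin{defi}
A coloured dg prop $\Q$ is \emph{cellular} if, as a graded prop, it is free on a space of generators $G=\bigoplus_{i\geq0}G_i$ such that $\partial G_i$ lies in the subprop generated by the $G_j$ with $j<i$. Two morphisms $\Q\to\mathsf P$ are \emph{homotopic} if they are the values at $t=0$ and $t=1$ of a morphism $\Q\to\mathsf P[t,dt]$.
\end{defi}

Every coloured prop has a cellular resolution, obtained by successively adjoining generators to kill cohomology. Let $V=(V_c)$ be a family of graded vector spaces indexed by the colours, and let $\alpha$ be a $\Q$-algebra structure on $V$ with zero differential. There is an $L_\infty$-algebra
\[
\cL_\Q(V,\alpha)=\prod_c\gl(V_c)\oplus\Hom_{\Sym}(G,\End_V)[-1]
\]
whose MC elements with coefficients in $A$ are the following pairs: a differential on the $A$-modules $A\otimes V_c$ which reduces to zero modulo $A_{\geq1}$, and a compatible $A$-linear $\Q$-algebra structure which reduces to $\alpha$. Its products are the Taylor coefficients at $\alpha$ of the equations defining such a pair; see \cite{MV,FMY}. The summands $\gl(V_c)$ allow the differential to vary.

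\begin{example}\label{ex:RB}
The prop $\T_\infty$ is cellular, and $\cL_{\T_\infty}(\g,0)=\LT(\g)$. We use this as the definition of $\LT(\g)$ when $\g$ is infinite-dimensional.

A homotopy relative RB Lie algebra \cite[Section 4]{LST} is given by operations
\[
m_k:\g^{\otimes k}\to\g,\qquad\rho_k:\g^{\otimes k}\otimes V\to V,\qquad T_k:V^{\otimes k}\to\g.
\]
Its identities express $\partial m_k$ and $\partial\rho_k$ through operations $m_j,\rho_j$ of smaller arity, and $\partial T_k$ through the $m_j$, the $\rho_j$ and the $T_j$ with $j<k$. So they define a cellular two-coloured prop $\mathsf{RB}_\infty$. Its $L_\infty$-algebra at $\alpha=0$ is $\LRB(\g,V)$. We include in the latter the summand $\gl(V)$, which receives the transpose of $m_1$ under \eqref{eq:LST}.
\end{example}

The following lifting property is standard.

\begin{lem}\label{lem:lift}
Let $\pi:\mathsf P'\to\mathsf P$ be a surjective morphism of coloured dg props with acyclic kernel, and let $\Q$ be cellular. Then every morphism $\varphi:\Q\to\mathsf P$ lifts to $\mathsf P'$, and any two lifts are homotopic.
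\end{lem}

\begin{proof}
Suppose that a lift $\varphi'$ has been defined on the $G_j$ with $j<i$. Choose an equivariant linear lift $\psi$ of $\varphi|_{G_i}$. The map $\partial\psi-\varphi'\partial$ takes $G_i$ to cocycles of $\ker\pi$. Hence it equals $\partial\eta$ for some $\eta:G_i\to\ker\pi$, which can be made equivariant by averaging. Put $\varphi'=\psi-\eta$ on $G_i$. This proves existence.

Two lifts and the constant homotopy of $\varphi$ define a morphism from $\Q$ to the target of the surjection
\[
\mathsf P'[t,dt]\longrightarrow(\mathsf P'\times\mathsf P')\times_{\mathsf P\times\mathsf P}\mathsf P[t,dt].
\]
The kernel of this surjection is the tensor product of $\ker\pi$ with the complex of forms vanishing at $0$ and $1$, so it is acyclic. By the first part the morphism lifts, and the lift is the required homotopy.
\end{proof}

\begin{rem}\label{rem:lift}
If the props and morphisms are graded by weight, all choices in this proof can be made homogeneous. Acyclicity is then needed only in the biarities and weights of the generators of $\Q$.
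\end{rem}

\subsection{Universal constructions and $L_\infty$-maps}
By a \emph{tensor functor} we mean a direct sum, possibly infinite, of shifted images of idempotents of $\ground[\Sym_a\times\Sym_b]$ acting on $\g^{\otimes a}\otimes(\g^*)^{\otimes b}$. It is \emph{covariant} if $b=0$ in every summand. Examples are $\g^*[n-2]$, $\gl(\g)$ and the symmetric algebra $S(\g)$.

Let $F=(F_c)$ be a family of tensor functors indexed by a set of colours. A \emph{formula} for an operation
\[
F_{c_1}\otimes\cdots\otimes F_{c_p}\to F_{c'_1}\otimes\cdots\otimes F_{c'_q}
\]
is a matrix indexed by the summands of the source and of the target, with finitely many nonzero entries for each summand of the source. Each entry is an element of $\W_\infty$, shifted and cut out by the given idempotents. Its legs correspond to the tensor factors of the two summands, a factor $\g^*$ reversing the direction of the leg. We speak accordingly of \emph{source legs} and \emph{target legs}.

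\begin{defi}
A formula is \emph{anchored} if every connected component of each of its graphs contains a target leg.
\end{defi}

Identities, permutations and tensor products of anchored formulas are anchored. So is a composition $h\circ h'$ of anchored formulas: each component of $h'$ is glued to a component of $h$, and the latter contains a target leg. Thus anchored formulas form a coloured dg prop $\E_\infty(F)$. Applying $\pi$ to their entries, we obtain a coloured prop $\E(F)$ with zero differential and a surjection $\pi:\E_\infty(F)\to\E(F)$. For covariant $F$, every formula without wheels is anchored.

\begin{defi}
An \emph{anchored construction} of $\Q$-algebras from $n$-shifted triangular Lie bialgebras is a morphism of coloured dg props $\varphi:\Q\to\E(F)$.
\end{defi}

In other words, the operations are given by anchored formulas in the bracket and $r$, and the axioms follow formally from the Jacobi and Yang-Baxter identities. For covariant formulas without wheels this is the notion of a universal construction in \cite{EK}. A construction of algebras over an ordinary prop is included by composing it with a cellular resolution.

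\begin{theorem}\label{thm:main}
Let $\Q$ be a cellular prop and let $\varphi:\Q\to\E(F)$ be an anchored construction.
\begin{enumerate}
\item There is a morphism $\varphi_\infty:\Q\to\E_\infty(F)$ with $\pi\varphi_\infty=\varphi$, and it is unique up to homotopy.
\item Let $\g$ be finite-dimensional. Then $\varphi_\infty$ turns each $n$-shifted triangular $L_\infty$-bialgebra structure $(m,r)$ on $\g$ into a $\Q$-algebra structure on $F(\g)$, which is the one given by $\varphi$ if $m_k=0$ and $r_k=0$ for $k\geq3$. This correspondence is realized by an $L_\infty$-map
\[
\LT(\g)\to\cL_\Q(F(\g),\alpha),
\]
where $\alpha$ is the structure corresponding to $m=0$, $r=0$. The map is strict if the graphs in $\varphi_\infty(G)$ have at most one vertex.
\item If $F$ is covariant and $\varphi$ contains no wheels, then $\varphi_\infty$ can be chosen without wheels, uniquely up to a homotopy without wheels. In this case \textup{(2)} holds for $\g$ of any dimension, and the $\Q$-algebra $F(\g)$ is functorial for strict morphisms of triangular $L_\infty$-bialgebras.
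\end{enumerate}
The same statements hold for formal power series, with $\E(F)[[\hbar]]$, $\E_\infty(F)[[\hbar]]$ and $\End_{F(\g)}[[\hbar]]$ in place of $\E(F)$, $\E_\infty(F)$ and $\End_{F(\g)}$.
\end{theorem}

\begin{proof}
Whether a graph is anchored depends only on its type, and an anchored graph has no closed components. Each component of the kernel of $\E_\infty(F)\to\E(F)$ is thus obtained from the kernels of $\pi$ on types without closed components by taking shifts, images of idempotents, direct sums and products. These operations are exact, so the kernel is acyclic by Theorem \ref{thm:model}. Now (1) follows from Lemma \ref{lem:lift}.

An MC element of $A_{\geq1}\otimes\LT(\g)$ is a differential on $A\otimes\g$ together with an $A$-linear representation of $\W_\infty$, in which $m_1$ and all the generators vanish modulo $A_{\geq1}$. It induces differentials on the modules $A\otimes F_c(\g)$, and evaluation of formulas is a representation of $\E_\infty(F)$ on them. Composing with $\varphi_\infty$, we get a $\Q$-algebra structure which reduces to $\alpha$. This is an MC element of $A_{\geq1}\otimes\cL_\Q(F(\g),\alpha)$. It depends naturally on $A$, so we have an $L_\infty$-map.

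The $k$-th component of this map is the part of degree $k$ in $(m,r)$. It is given by the graphs with $k$ vertices in $\varphi_\infty(G)$, together with the action of $\gl(\g)$ on $F(\g)$ when $k=1$. This gives the criterion for strictness. Every entry of a formula is a finite sum of graphs, so the same evaluation makes sense for a structure $(m,r)$ over $\ground$. If the $m_k$ and $r_k$ with $k\geq3$ vanish, the evaluation factors through $\pi$. This proves (2).

For (3), repeat the argument with the types having no wheels. Graphs without wheels can be evaluated on any complex, compatibly with strict morphisms. Finally, passing to power series is a countable product, so it preserves surjectivity and acyclicity.
\end{proof}

\subsection{Rota-Baxter operators and quantization}
Take $\Q=\mathsf{RB}_\infty$ and $F=(\g,\g^*[n-2])$. The classical construction $\varphi$ sends $m_2$ to the bracket, $\rho_1$ to the coadjoint action, $T_1$ to $r_2$ viewed as a map $\g^*[n-2]\to\g$, and the other generators to zero. It is anchored.

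\begin{cor}
The map \eqref{eq:LST} is the $L_\infty$-map of Theorem \ref{thm:main} for a lift of this $\varphi$. Any other extension of the classical RB operator to triangular $L_\infty$-bialgebras by anchored formulas, of any genus and with any number of traces, is homotopic to this lift.
\end{cor}

\begin{proof}
In \cite[Theorem 6.1]{LST}, the operations $m_k$, $\rho_k$ and $T_k$ are obtained from $m_k$, $m_{k+1}$ and $r_{k+1}$ by dualizing legs. These are anchored formulas with one vertex. They satisfy the homotopy RB identities for all $\g$ and all coefficient algebras $A$. By Remark \ref{rem:inv} they define a morphism $\mathsf{RB}_\infty\to\E_\infty(F)$, which lifts $\varphi$. Now apply Theorem \ref{thm:main}.
\end{proof}

Next let $n=2$, and let $\mathsf{TH}$ be the prop of triangular Hopf algebras. Fix a cellular resolution $\mathsf{TH}_\infty\to\mathsf{TH}$, and call its representations \emph{homotopy triangular Hopf algebras}. We use the following result of Etingof and Kazhdan \cite[Theorem 1.2(ii) and the remark following it]{EK}. For each Drinfeld associator there is a morphism $\mathsf{TH}\to\E(S)[[\hbar]]$ without wheels, where $S$ is the symmetric algebra functor. It assigns to a triangular Lie bialgebra the algebra $U(\g)[[\hbar]]\cong S(\g)[[\hbar]]$, with the coproduct twisted by a universal element $J=1+\hbar r/2+\cdots$ and with the $R$-matrix $(J^{21})^{-1}J$.

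\begin{cor}\label{cor:quant}
Let $n=2$ and fix an associator. For every triangular $L_\infty$-bialgebra $\g$, of any dimension, the complex $S(\g)[[\hbar]]$ is a homotopy triangular Hopf algebra, functorially for strict morphisms. The structure is given by universal formulas which lift those of Etingof and Kazhdan, and this determines the formulas up to homotopy. The correspondence is realized by an $L_\infty$-map
\[
\LT(\g)\to\cL_{\mathsf{TH}_\infty}(S(\g),\alpha)[[\hbar]],
\]
where $\alpha$ is the standard Hopf structure on $S(\g)$ with $R=1$. The induced triangular Hopf structure on the cohomology $S(H(\g))[[\hbar]]$ is the Etingof-Kazhdan quantization of $H(\g)$.
\end{cor}

\begin{proof}
Apply Theorem \ref{thm:main}(3) to the composition $\mathsf{TH}_\infty\to\mathsf{TH}\to\E(S)[[\hbar]]$. For the last statement, represent an operation of $\mathsf{TH}$ by a cocycle of degree zero in $\mathsf{TH}_\infty$. Since $n=2$, its image under $\varphi_\infty$ has defect zero. This image is thus a formula in the chain maps $m_2$ and $r_2$. It agrees with the formula of Etingof and Kazhdan modulo the Jacobi and Yang-Baxter identities, and these hold in $H(\g)$.
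\end{proof}

\begin{rem}
The higher operations in Corollary \ref{cor:quant} are constructed inductively, and we have no closed formulas for them. We do not prove that this $L_\infty$-map becomes a quasi-isomorphism over $\ground[[\hbar]]$, which would be the triangular analogue of the formality theorem of \cite{MerF}.
\end{rem}

Finally, we show that Theorem \ref{thm:main} does not extend to arbitrary formulas. For the single functor $F=\g$, arbitrary formulas form the props $\W_\infty$ and $\W$ themselves.

\begin{prop}\label{prop:sharp}
For every $n$, there is a morphism from a cellular prop to $\W$ which has two non-homotopic lifts to $\W_\infty$, and there is one which has no lift.
\end{prop}

\begin{proof}
Let $\tilde z$ be the cocycle of Proposition \ref{prop:closed}. It has defect one, so $\pi(\tilde z)=0$. Consider the free prop with zero differential on one generator of biarity $(0,0)$ and degree $|\tilde z|$. Sending the generator to $0$ or to $\tilde z$ gives two lifts of the same morphism. They differ on cohomology, so they are not homotopic.

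Let $\Q_0\subset\W_\infty$ be spanned by the graphs having no $r_k$ with $k\geq4$ and no loops without vertices. As an ordinary prop, $\Q_0$ is free on the $m_k$, on $r_2,r_3$, and on the connected graphs all of whose vertices lie on a wheel. Ordering the latter by increasing arity and then by decreasing number of vertices shows that $\Q_0$ is cellular. Adjoin a generator $e$ of biarity $(0,0)$ with $\partial e=\tilde z$ to obtain a cellular prop $\Q$. Define $\varphi:\Q\to\W$ by $\varphi|_{\Q_0}=\pi$ and $\varphi(e)=0$.

Suppose that $\psi$ is a lift of $\varphi$. A graph of biarity $(0,q)$ has weight at least $q/2$, so $\psi$ does not lower the weight of any generator of $\Q_0$. Its weight-preserving part $\psi_0:\Q_0\to\W_\infty$ is therefore a dg morphism lifting $\pi|_{\Q_0}$. A closed component with a vertex has positive weight. Hence no such component occurs in weight $0$, in biarity $(0,2)$ and weight $1$, or in biarity $(0,3)$ and weight $2$. Loops without vertices only tensor the complexes with a polynomial ring. By Theorem \ref{thm:model}, $\ker\pi$ is thus acyclic in the biarities and weights of all generators of $\Q_0$.

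By Remark \ref{rem:lift}, $\psi_0$ is homotopic to the inclusion $\Q_0\subset\W_\infty$, so $\psi_0(\tilde z)$ is cohomologous to $\tilde z$. On the other hand, $\psi_0(\tilde z)$ is a weight component of $\psi(\tilde z)=\partial\psi(e)$, and so it is a coboundary. This contradicts Proposition \ref{prop:closed}.
\end{proof}

\end{document}
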